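\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Xin}{X^{\mathrm{in}}_v}
\newcommand{\Xout}{X^{\mathrm{out}}_v}

\begin{document}

\title{Proof of the charge-sharpening transition in the planted SSEP and in Haar-random monitored circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monitored circuits with a conserved charge are predicted to have a `fuzzy' phase, where learning the charge takes a time proportional to the system size, and a `sharp' phase, where a logarithmic time suffices. The evidence for the fuzzy phase comes from field theory and numerics. Here, we prove that both phases exist in the one-dimensional planted symmetric exclusion process. Below a measurement strength independent of the size $L$ and the time $T$, the posterior variance of the total charge is of order $L/T$, and that of an interval of length $x$ is of order $\ln x$, with matching upper and lower bounds. The lower bounds limit the accuracy of every decoder. The proof uses an uncertainty relation to exchange charge inference for phase estimation, and solves the latter with a multiscale vortex decoder. For strong measurements we prove exponential sharpening, including away from Bayes optimality. Next, we bound the information in the record about the gates of a Haar-random circuit. This lowers the qudit dimension sufficient for a classical description from exponential to polynomial in the circuit volume. The transition follows for $\mathrm U(1)$-symmetric circuits with hidden gates at every qudit dimension, and with revealed gates at polynomial dimension.
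\end{abstract}

\maketitle

\section{Introduction}
An observer who measures the local density of a conserved charge will eventually learn its total value. The time this takes is expected to change abruptly with the measurement strength \cite{agrawal,barrattfield,barrattlearn}. In this work we prove that it does.

\paragraph*{Sharpening as an inference problem ---}
Kim, Lamacraft and von Keyserlingk \cite{kim} formulated the question for the Haar-random $\mathrm U(1)$-symmetric circuit in the teacher-student framework. They reduced it to a classical hidden Markov model, the planted simple symmetric exclusion process (planted SSEP). The reduction is exact when the gates are hidden. For revealed gates, they proved it for a qudit dimension exponential in the spacetime volume. Their phase diagram for the planted SSEP rests on replica field theory and simulations.

\paragraph*{The charge-fuzzy phase ---}
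The field theory goes back to Ref.~\cite{barrattfield}. It predicts a critical phase with logarithmic charge fluctuations, which ends in a transition of Kosterlitz-Thouless (KT) type. This picture has been developed through Bayesian lattice models \cite{nahum} and hydrodynamic theories \cite{gopalakrishnan,costa}, and tested in further simulations \cite{iadecola,gong}. To our knowledge, the fuzzy phase has not been proved to exist at any fixed nonzero measurement strength. The obstacle is that charge is quantised. One must exclude every decoder that exploits this, on arbitrarily large scales.

\paragraph*{Rigorous results on KT phases ---}
The closest theorem is that of Garban and Sep\'ulveda \cite{garban}. Extending the work of Fr\"ohlich and Spencer \cite{frohlich}, they showed that a Gaussian free field of large variance cannot be reconstructed from its fractional part. See Ref.~\cite{dario} for recent work on disordered height functions. The theorem of Ref.~\cite{garban} concerns Gaussian weights and is uniform in the data. No such uniform bound can hold for the SSEP, where exclusion allows some projective records to fix the charge completely. Moreover, the unfavourable parts of a record are correlated over long times.

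\paragraph*{Charge-phase duality ---}
Our approach is to show that the charge is uncertain by constructing an estimator for its conjugate phase. Dualities of this kind are familiar from the field theories of sharpening and of strong-to-weak symmetry breaking \cite{barrattfield,hauser}; see also Ref.~\cite{lee}. We obtain an exact inequality by combining Robertson's uncertainty relation \cite{robertson} with sum and difference variables for two replicas, in the spirit of Ginibre \cite{ginibre}. The dual task is a two-dimensional $\mathrm U(1)$ synchronisation problem \cite{abbe,garbanspencer}. Our decoder for it borrows the grouping of defects into neutral clusters from Refs.~\cite{frohlich,gacs,bravyi}.

\paragraph*{Outline ---}
In Sec.~\ref{sec:model} we define the model, and in Sec.~\ref{sec:analysis} we state the bounds in its two phases. In Sec.~\ref{sec:haar} we transfer them to the quantum circuit. Sec.~\ref{sec:discussion} discusses the phase diagram. The proofs are in the appendices.

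\section{Teacher-student framework and the planted SSEP}\label{sec:model}
Consider spins $s_{x,t}=\pm1$ on a ring of even length $L$, at times $t=1,\dots,T$. We call a site with $s=+1$ a particle. The teacher draws the initial configuration uniformly. Between consecutive times there is one layer of a brickwork circuit, in which each gate exchanges its two spins with probability $1/2$. The record $Y$ consists of
\begin{equation}
y_{x,t}=\epsilon_*s_{x,t}+\eta_{x,t},
\end{equation}
with independent standard Gaussians $\eta_{x,t}$. The student forms a posterior using an assumed strength $\epsilon$.

Let $C=\sum_xs_{x,T}$, and let $C_{[1,x]}$ be the same sum over the sites $1,\dots,x$. At Bayes optimality, $\epsilon=\epsilon_*$, the order parameters are
\begin{equation}
\delta C^2=\E\Var(C|Y),\quad
\delta C^2_{[1,x]}=\E\Var(C_{[1,x]}|Y).
\end{equation}
They are also the smallest mean-squared errors achievable by any estimator.

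\section{Analysis of the planted SSEP}\label{sec:analysis}
\subsection{The charge-fuzzy phase}
Our main result is the following.

\begin{theorem}\label{thm:fuzzy}
There are absolute constants $p_0,c_1,c_2>0$ such that the following holds for $0<\epsilon_*\le p_0$. If $1\le T\le c_1L$, then
\begin{equation}\label{eq:total}
c_1\frac LT\le\delta C^2\le\frac{L}{1+\epsilon_*^2T}.
\end{equation}
If $2\le x\le L/4$ and $T>2x$, then
\begin{equation}\label{eq:interval}
c_1\ln x-c_2\le\delta C^2_{[1,x]}\le c_2(1+\epsilon_*^{-2})\ln x.
\end{equation}
The lower bounds hold for any independent single-site observations whose laws for $s=\pm1$ are within total variation distance $p_0$. This includes projective measurements at rate at most $p_0$.
\end{theorem}

The upper bounds follow from linear estimators. That in Eq.~\eqref{eq:total} is essentially the independent-measurement estimate of Ref.~\cite{barrattlearn}. The lower bounds are proved in three steps.

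First, we give the student almost the entire history, which can only reduce the variance. What stays hidden is a sparse network of bundles of worldlines. We choose it so that the posterior is exactly a product of binomial weights, subject to conservation at the junctions.

Second, we attach a random phase to each bundle. Given the occupations, the underlying phases are independent and symmetric. They are typically small unless a bundle is nearly full or empty. An exact inequality shows that the flux through the network is uncertain whenever the total phase along a path can be estimated from the phases around plaquettes.

Third, we construct that estimate. The plaquette phases are known only modulo one turn, so vortices must be found and removed. We detect them with logarithmic test functions. A test at scale $\rho$ fails with probability at most a large negative power of $\rho$, which outweighs the number of places to be tested. This is how the KT balance of energy and entropy enters.

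\subsection{The charge-sharp phase}
At strong measurement, a Peierls argument gives the opposite behaviour.

\begin{theorem}\label{thm:sharp}
Let $\epsilon_*\ge7$ and $\epsilon\epsilon_*\ge8$. A sample from the student's posterior has the wrong total charge with probability at most $Le^{-T}$. At Bayes optimality,
\begin{equation}\label{eq:sharp}
\delta C^2=O(Le^{-T}),\quad\delta C^2_{[1,x]}=O(1+xe^{-T}).
\end{equation}
\end{theorem}

\section{The Haar-random monitored quantum circuit}\label{sec:haar}
Now let each site hold a qubit and a qudit of dimension $d$. As in Ref.~\cite{kim}, a gate acts on $k$ sites and is block diagonal. Each block is spanned by a set of qubit strings together with all states of the $k$ qudits, and carries an independent Haar unitary. Measurements act on the qubits and are diagonal. We write $U$ for the gates and $\bm s$ for a final projective readout of the qubits. The $\mathrm U(1)$-symmetric brickwork circuit has $k=2$, blocks labelled by charge, and an initial state in which all qubit strings are equally likely.

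\subsection{Hidden gates}
When $U$ is hidden, the law of $(Y,\bm s)$ for the $\mathrm U(1)$ circuit is exactly that of the planted SSEP \cite{kim}. Theorems~\ref{thm:fuzzy} and~\ref{thm:sharp} therefore apply for every $d\ge1$.

\subsection{Revealed gates}
Let $\bar p(\bm s|Y)$ be the posterior of the gate-averaged classical model. For volume $V$ and depth $T$, Theorem~1 of Ref.~\cite{kim} bounds $\E|p(\bm s|Y,U)-\bar p(\bm s|Y)|$, for each $\bm s$, by a constant times $VTr_1^Vr_2^{VT}d^{-k/2}$, with constants $r_{1,2}$. The exponential factors can be removed, even after summing over $\bm s$.

\begin{theorem}\label{thm:haar}
For any such circuit with $N_{\rm g}$ gates and any initial state, the mutual information satisfies $I(U;Y,\bm s)\le N_{\rm g}/d^k$. Consequently,
\begin{equation}\label{eq:haar}
\E\sum_{\bm s}\big|p(\bm s|Y,U)-\bar p(\bm s|Y)\big|\le\sqrt{2N_{\rm g}/d^k}.
\end{equation}
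\end{theorem}

\begin{corollary}\label{cor:haar}
Consider the $\mathrm U(1)$ circuit with revealed gates. The upper bounds in Eqs.~\eqref{eq:total}--\eqref{eq:sharp} hold for every $d$. If $T\le L$ and $d\ge L^4$, the lower bounds hold up to an additive error $2/L$.
\end{corollary}

\section{Discussion of the phase diagram}\label{sec:discussion}
Define the sharpening time as the first $T$ with $\delta C^2\le1/2$. It is $\Theta(L)$ for fixed $0<\epsilon_*\le p_0$, and $O(\ln L)$ for $\epsilon_*\ge7$. Weaker measurements can be simulated by adding noise, so $\delta C^2$ is nonincreasing in $\epsilon_*$. There is therefore a threshold $\epsilon^\#\in[p_0,7]$ such that
\begin{equation}
\liminf_{T\to\infty}\,\liminf_{L\to\infty}\,\frac TL\,\delta C^2
\end{equation}
is positive below $\epsilon^\#$ and zero above it.

Ref.~\cite{kim} observed that the inference boundary cannot fall below its Bayes optimal value, and studied numerically whether the phase boundary reaches the axis $\epsilon_*=0$ at large $\epsilon$. By Theorem~\ref{thm:fuzzy}, inference is hard in the whole strip $\epsilon_*\le p_0$, including $\epsilon\to\infty$. This concerns the student's error. We make no claim about the width of a mismatched posterior. Theorem~\ref{thm:sharp} gives an easy region $\epsilon_*\ge\max(7,8/\epsilon)$, with the same asymptotic shape as that found for the planted XOR in Ref.~\cite{kim}.

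\section{Outlook}
We have proved that the planted SSEP has a sharpening transition, with the predicted scaling of charge fluctuations at weak measurement. Several questions remain. Our $p_0$ is extremely small compared with the numerical estimate $\epsilon^\#\approx0.6$ of Ref.~\cite{kim}. We have not excluded an intermediate phase or determined the critical behaviour. For revealed gates at fixed $d$ we have proved only the sharp phase, and the fuzzy phase remains open.

\begin{thebibliography}{99}
\bibitem{agrawal} U. Agrawal \emph{et al.}, Phys. Rev. X \textbf{12}, 041002 (2022).
\bibitem{barrattfield} F. Barratt \emph{et al.}, \emph{Field theory of charge sharpening in symmetric monitored quantum circuits}, Phys. Rev. Lett. \textbf{129}, 120604 (2022).
\bibitem{barrattlearn} F. Barratt, U. Agrawal, A. C. Potter, S. Gopalakrishnan and R. Vasseur, Phys. Rev. Lett. \textbf{129}, 200602 (2022).
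\bibitem{kim} S. W. P. Kim, A. Lamacraft and C. von Keyserlingk, \emph{Measurement-induced phase transitions in quantum inference problems and quantum hidden Markov models}, arXiv:2504.08888.
\bibitem{nahum} A. Nahum and J. L. Jacobsen, \emph{Bayesian critical points in classical lattice models}, arXiv:2504.01264.
\bibitem{gopalakrishnan} S. Gopalakrishnan, E. McCulloch and R. Vasseur, \emph{Monitored fluctuating hydrodynamics}, arXiv:2504.02734.
\bibitem{costa} J. Costa, P. Ribeiro and A. De Luca, arXiv:2610.18500.
\bibitem{iadecola} T. Iadecola, arXiv:2607.06689.
\bibitem{gong} Y.-F. Gong and D.-B. Zhang, arXiv:2607.17886.
\bibitem{garban} C. Garban and A. Sep\'ulveda, \emph{Statistical reconstruction of the Gaussian free field and KT transition}, arXiv:2002.12284.
\bibitem{frohlich} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{dario} P. Dario, D. van Engelenburg and C. Garban, arXiv:2604.24743.
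\bibitem{hauser} J. Hauser \emph{et al.}, arXiv:2602.16045.
\bibitem{lee} J. Y. Lee, \emph{Charge scrambling in strong-to-weak spontaneous symmetry breaking}, arXiv:2605.05288.
\bibitem{robertson} H. P. Robertson, Phys. Rev. \textbf{34}, 163 (1929).
\bibitem{ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{abbe} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. \textbf{1}, 227 (2018).
\bibitem{garbanspencer} C. Garban and T. Spencer, \emph{Continuous symmetry breaking along the Nishimori line}, arXiv:2109.01617.
\bibitem{gacs} P. G\'acs, J. Comput. Syst. Sci. \textbf{32}, 15 (1986).
\bibitem{bravyi} S. Bravyi and J. Haah, Phys. Rev. Lett. \textbf{111}, 200501 (2013).
\bibitem{liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985), Chap.~VIII.
\end{thebibliography}

\clearpage
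\onecolumngrid
\appendix

\section{Proof of the charge-fuzzy phase}
\subsection{Setup}
Each gate tosses a fair \emph{coin} to decide whether to exchange its spins. A \emph{line} is the path followed by one spin. Given the coins, the $L$ lines carry independent fair spins. The gates visited by a line form a simple random walk, both forwards and backwards in time. In particular, after $t\le L^2$ steps a line is at any given site with probability $O(t^{-1/2})$.

Suppose the two observation laws are at total variation distance $p$. For the Gaussian model, $p\le\epsilon_*$. They can be written as $(1-p)P_0+pP_\pm$. The record can therefore be simulated from \emph{probes}, placed independently with probability $p$ at each spacetime point, which reveal the spin there. It suffices to prove the lower bounds for probes.

Set $A=10^5$ and $M=2000$. We choose sufficiently large integers $R_0$, $\mu$ and $\tau$, in that order, with $\tau$ even. None depends on $L$ or $T$. Put
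\begin{equation}
\sa=\Big\lceil\sqrt{\tau\ln\tau/50}\Big\rceil,\qquad
m=\lceil\tau^{0.27}\rceil,\qquad
\zeta=m/\sqrt\tau,\qquad p_0=\tau^{-2}.
\end{equation}
Let $J=\lceil T/\tau\rceil$ and $t_j=T-(J+1-j)\tau$. \emph{Epoch} $j$ is $[t_j,t_{j+1}]$, for $1\le j\le J$. By stationarity we may start the process at $t_1$. Additional probes before time $1$ only help the student.

The coarse lattice consists of the points $(i,j)\in\mathbb Z\times\{0,\dots,J+1\}$, with the maximum norm. Points with $i+j$ even are \emph{vertices}, and the others are \emph{faces}. A vertex is \emph{inner} if $1\le j\le J$. Edges run from a vertex $(i,j)$ to its children $(i\pm1,j+1)$, and we locate them at their midpoints. \emph{Bottom} edges leave layer $0$, and \emph{top} edges enter layer $J+1$.

For a function $g$ on faces, $(\nabla g)_e$ is its value to the right of $e$ minus its value to the left. We write $\langle\cdot,\cdot\rangle$ for the sum of products and $\nabla^*$ for the adjoint of $\nabla$. A \emph{flow} is a finitely supported integer function on edges whose inflow and outflow agree at every inner vertex. Every finitely supported integer gradient is a flow.

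For a function $f$ from faces to $[0,1]$, let $\mathcal S(f)$ be the set of faces at which $0<f<1$ or which border an edge with $\nabla f\ne0$. We call $f$ a \emph{ramp} of scale $W\ge R_0$ if $|\nabla f|\le1/W$ and $|\mathcal S(f)|\le100W^2$. Its \emph{region} is the set of inner vertices within distance $2W$ of $\mathcal S(f)$. We will use families of ramps whose regions are disjoint and non-adjacent, lie in $|i|\le L/(100\sa)$, and have diameter at most $L/(50\sa)$.

\subsection{The hidden network}
A vertex $v=(i,j)$ with $j\ge1$ and $|i|\le L/(4\sa)$ has the \emph{window} $I_v=\{i\sa+1,\dots,i\sa+m\}$ at time $t_j$. Columns further out play no role. For inner $v$, let $\Gamma_v$ be the set of spacetime points visited in epoch $j$ by the lines from $I_v$. We say $v$ is \emph{confined} if $\Gamma_v$ stays within $7\sa$ of the site $i\sa$. The network is defined in four steps.

\begin{enumerate}
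\item Consider an edge $e$ from an inner vertex $v$ to $v'$. If $v$ is confined and at least $\mu$ lines from $I_v$ end the epoch in $I_{v'}$, let $X_e\subset I_{v'}$ be the leftmost $\mu$ of their endpoints. Otherwise $X_e=\emptyset$. For the two bottom edges entering $v'$, take two fixed disjoint $\mu$-subsets of $I_{v'}$. Let $\Xin$ and $\Xout$ be the unions of $X_e$ over the edges entering and leaving $v$.

\item A vertex $v$ in a region is \emph{eligible} if its four sets $X_e$ are nonempty, $\Gamma_v$ contains no probe, and no line runs from $\Xin$ to $\Xout$. In that case, let $S_v\subset I_v$ consist of $\Xin$, the starting sites of the lines ending in $\Xout$, and a uniformly random set $Z_v$ of $\mu$ other sites. Let $S_v'$ be the set of endpoints of these $5\mu$ lines.

\item A coin of this epoch is \emph{internal} to $v$ if two lines from $S_v$ meet at its gate. Changing internal coins alters the bijection $\beta_v:S_v\to S'_v$ given by the lines. It changes neither the set of points they visit nor any other line in the epoch. A bijection $\beta$ is \emph{allowed} if $\beta(\Xin)\cap\Xout=\emptyset$. Let $\nu_v(\beta)$ be the number of settings of the internal coins that produce $\beta$. Using independent randomness, declare $v$ \emph{active} with probability
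\begin{equation}\label{eq:accept}
\min_{\beta\ \mathrm{allowed}}\nu_v(\beta)\big/\nu_v(\beta_v).
\end{equation}

\item An edge is \emph{free} if all its inner endpoints are active, and \emph{frozen} otherwise.
\end{enumerate}

We call the coins, the probe locations and these extra random choices the \emph{environment}. It is independent of the initial spins.

The student is given the following data, denoted $\omega$: the probe locations, the sets $X_e$, the active vertices with their sets $S_v$, all coins not internal to an active vertex, and all spins at the times $t_j$ except those on $X_e$ for free $e$. In the epoch containing a probe, the line through it has a known path and a known starting spin. Hence $\omega$ determines every probe outcome.

Let $n_e$ be the number of particles on $X_e$. For active $v$, let $n_v$ be the number of holes on $Z_v$.

\subsection{The conjugate phases}
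We measure phases in turns and represent them in $[-\frac12,\frac12]$. For $0\le n\le\mu$, let $\lambda_n$ be the law of the sum modulo one of two independent phases, with densities proportional to $\cos^{2n}\pi\phi$ and $\cos^{2(\mu-n)}\pi\phi$. It is symmetric, with Fourier coefficients
\begin{equation}\label{eq:chi}
\chi_n(q)=\frac{\binom{2n}{n+q}}{\binom{2n}{n}}\,
\frac{\binom{2\mu-2n}{\mu-n+q}}{\binom{2\mu-2n}{\mu-n}}
=\frac{\binom\mu{n+q}\binom\mu{n-q}}{\binom\mu n^2}.
\end{equation}
Given the environment and the spins, draw independent phases $\phi_e\sim\lambda_{n_e}$ on free edges and $\phi_v\sim\lambda_{n_v}$ on active vertices. On frozen edges draw $\phi_e$ uniformly, and on all other vertices set $\phi_v=0$. Define
\begin{equation}
\theta_e=\phi_e+\phi_v\pmod 1\quad\text{for $e$ leaving $v$},\qquad b=\nabla^*\theta .
\end{equation}

\subsection{Bounds on the variances}
\begin{proof}[Proof of Theorem~\ref{thm:fuzzy}]
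We begin with the lower bounds. We will show that each region contributes at least one to the variance, using lemmas proved in the next three appendices. Write $[u]_0^1=\min(1,\max(0,u))$.

For the total charge, take $W=\max(J,R_0)$ and the ramps
\begin{equation}
f_a(i,j)=[\,i/W-10a\,]_0^1,
\end{equation}
for all integers $a$ whose regions fit in $|i|\le L/(100\sa)$. Since $W\le R_0T$, there are at least $c_1L/T$ of them when $T\le c_1L$ and $c_1$ is small. Let $\Phi_a(n)$ be the sum of $n_e$ over the top edges leaving region $a$.

For the interval, take $o=(0,J+1)$, $W_a=10^aR_0$, and the ramps
\begin{equation}
f_a(z)=[\,4-|z-o|/W_a\,]_0^1,
\end{equation}
for all $a\ge0$ with $1000W_a\sa\le x$. Their regions are nested half-annuli, and there are at least $\log_{10}x-O(1)$ of them. Let $\Phi_a(n)$ be the sum of $n_e$ over the top edges leaving region $a$ on the side $i>0$. The windows on that side lie in $[1,x]$, and those on the other side lie outside it.

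In both cases, the charge in question equals $2\sum_a\Phi_a$ plus a function of $\omega$. By Lemma~\ref{lem:posterior}, different regions are independent given $\omega$. The variance we seek is therefore at least $4\sum_a\E\Var(\Phi_a|\omega)$.

Fix one ramp $f$ and put $h=\lfloor f\rfloor$. Lemmas~\ref{lem:phases} and~\ref{lem:decoder} provide a function of unit modulus,
\begin{equation}\label{eq:w}
w(\theta)=e^{2\pi i\langle\theta,\nabla h\rangle}\,
F\big(b(z)\bmod1:\ \operatorname{dist}(z,\mathcal S(f))\le W\big),
\qquad\text{with}\quad|\E w|\ge\tfrac12 .
\end{equation}
Since $b(z)=\langle\theta,\nabla1_z\rangle$, every Fourier mode $q$ of $w$ is $\nabla h$ plus an integer combination of these $\nabla1_z$. The sum defining $\Phi$ telescopes on gradients. It vanishes on each of these $\nabla1_z$, so $\Phi(q)=\Phi(\nabla h)=\pm1$. Lemma~\ref{lem:uncertainty} and Jensen's inequality give
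\begin{equation}
\E\Var(\Phi|\omega)\ge\E\big|\E[w|\omega]\big|^2\ge\tfrac14 .
\end{equation}
This proves both lower bounds.

For the upper bound in Eq.~\eqref{eq:total}, note that $\sum_{x,t}y_{x,t}/(\epsilon_*T)$ equals $C$ plus independent noise of variance $L/(\epsilon_*^2T)$. As $\Var C=L$, its best multiple has error $L/(1+\epsilon_*^2T)$.

For Eq.~\eqref{eq:interval}, define profiles on the ring by
\begin{equation}
u_{T-k}(x')=\Big[1-\frac{\operatorname{dist}(x',[1,x])}{k+1}\Big]_0^1\quad(0\le k\le x),
\qquad u_{T-k}=(2-k/x)\,u_{T-x}\quad(x\le k\le2x).
\end{equation}
Let $\bar u_{t+1}$ be $u_{t+1}$ averaged over each gate between $t$ and $t+1$. Then
\begin{equation}
C_{[1,x]}=\sum_{t=T-2x}^{T-1}\big(\langle\bar u_{t+1}-u_t,\bm s_t\rangle+\mathcal M_t\big),
\qquad
\mathcal M_t=\langle u_{t+1},\bm s_{t+1}\rangle-\langle\bar u_{t+1},\bm s_t\rangle .
\end{equation}
The $\mathcal M_t$ are martingale differences, and $\E\mathcal M_t^2$ is at most the sum of the squared nearest-neighbour differences of $u_{t+1}$. Estimate the charge by dropping $\mathcal M_t$ and replacing $\bm s_t$ by $\bm y_t/\epsilon_*$. The error is $\sum_t(\E\mathcal M_t^2+\epsilon_*^{-2}\|\bar u_{t+1}-u_t\|_2^2)$. Both $\E\mathcal M_t^2$ and the squared norm are $O(1/k)$ at $t=T-k$, and the bound follows.
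\end{proof}

\section{Derivation of the posterior on the hidden network}
We first record a discrete-time form of the comparison between exclusion and independent walkers \cite{liggett}.

\begin{lemma}\label{lem:hit}
Fix distinct sites at one time and a finite set $H$ of later spacetime points. The probability that all the lines from these sites visit $H$ is at most the product of the individual probabilities.
\end{lemma}
\begin{proof}
Let $u(x,t)$ be the probability that the line at $(x,t)$ visits $H$ at time $t$ or later. Consider the product of $u$ over the current positions of those lines which have not yet visited $H$. Off $H$, the value of $u$ at an input of a gate is the mean of its values $u_1,u_2$ at the outputs. A gate containing one such line preserves the expected product. A gate containing two replaces $((u_1+u_2)/2)^2$ by $u_1u_2$, which is no larger. The product is thus a supermartingale, and its final value is the indicator of the event.
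\end{proof}

\begin{lemma}\label{lem:posterior}
Given $\omega$, the occupation numbers have the law
\begin{equation}\label{eq:posterior}
p(n|\omega)\propto\prod_{e\ \mathrm{free}}\binom\mu{n_e}
\prod_{v\ \mathrm{active}}\binom\mu{n_v}\,
\delta\Big\{n_v-\sum_{e\ \mathrm{into}\ v}n_e,\ \mu-\alpha'_v\Big\}\,
\delta\Big\{n_v-\sum_{e\ \mathrm{out\ of}\ v}n_e,\ \mu-\alpha_v\Big\}.
\end{equation}
Here $\delta$ is the Kronecker delta, and $\alpha_v$, $\alpha_v'$ and the frozen $n_e$ are determined by $\omega$.
\end{lemma}
\begin{proof}
Fix $\omega$ and the spins on the free $X_e$, and sum over the internal coins. The initial spins and the coins are uniformly distributed. Changing the internal coins of $v$ does not affect any $X_e$, or the construction at another vertex. It affects the eligibility of $v$ only through whether $\beta_v$ is allowed. For every allowed $\beta_v$, the set $S_v$ is selected with the same probability $\binom{m-4\mu}\mu^{-1}$. The factor \eqref{eq:accept} cancels the multiplicity $\nu_v(\beta_v)$. The weight is therefore proportional to the product, over active $v$, of the number of allowed bijections that carry the spins on $S_v$ to the spins on $S'_v$.

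Let $\alpha$ and $\alpha'$ be the particle numbers on $S_v\setminus\Xin$ and $S'_v\setminus\Xout$. Both sets have $3\mu$ sites, and their spins are revealed. Let $n_{\rm in}$ and $n_{\rm out}$ be the particle numbers on $\Xin$ and $\Xout$. The number of particles on $Z_v$ must equal
\begin{equation}
z=\alpha-n_{\rm out}=\alpha'-n_{\rm in},
\end{equation}
which gives the two constraints, since $n_v=\mu-z$. The preimages of $\Xout$ can be assigned in $\alpha!(3\mu-\alpha)!/[z!(\mu-z)!]$ ways. The remaining sites can be matched in $\alpha'!(3\mu-\alpha')!$ ways. The count is thus $\binom\mu{n_v}$ times a function of $\omega$. Summing over the spins on each free $X_e$ at fixed $n_e$ gives $\binom\mu{n_e}$.
\end{proof}

\begin{lemma}\label{lem:active}
Fix $\mu$ and let $p\le\tau^{-2}$. The probability that a given vertex of a region is active tends to one as $\tau\to\infty$, uniformly in $L$, $T$ and the vertex.
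\end{lemma}
\begin{proof}
We first check eligibility. By the maximal Hoeffding inequality, confinement fails with probability at most $2me^{-18\sa^2/\tau}=O(\tau^{-0.09})$. A probe lies on $\Gamma_v$ with probability at most $pm(\tau+1)\to0$. By the local limit theorem, a line moves by a given amount $y$ in one epoch with probability at least a constant times $\tau^{-1/2}e^{-y^2/2\tau}$, for $|y|\le\sa+m$. The mean number of lines from $I_v$ to the window of a given child is therefore at least a constant times $m^2\tau^{-0.51}\ge\tau^{0.03}$. By Lemma~\ref{lem:hit} its variance is at most its mean, so it exceeds $\mu$ with probability tending to one. The same applies to the parents of $v$. Finally, $\Xin$ is independent of the coins of the present epoch, so one of its lines ends in a child's window with probability $O(\mu\zeta)\to0$.

Next we show that all pairs of lines from $S_v$ are likely to meet. Two lines use independent coins until they meet. If they start in $I_v$, they fail to meet in the first half of the epoch with probability $O(\zeta)$. Given the first half, a line ends in a child's window with probability $O(\zeta)$. By Lemma~\ref{lem:hit}, two lines both do so with probability $O(\zeta^2)$. Given all the coins, one or two specified sites belong to $Z_v$ with probability at most $2\mu/m$ or $(2\mu/m)^2$. Summing over the three ways in which a site can belong to $S_v$, the expected number of pairs that do not meet is at most
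\begin{equation}\label{eq:meet}
O(\zeta)\big(4\mu+O(m\zeta)\big)^2=O(\mu^2\tau^{-0.15}).
\end{equation}

Now condition on eligibility, on $S_v$, and on all the coins not internal to $v$. The probability $P(\beta)$ of an allowed bijection is proportional to $\nu_v(\beta)$. Let $\gamma$ be the conditional probability that some pair does not meet. Suppose two allowed bijections $\beta,\beta'$ differ by exchanging the images of two sites. Flipping the coin at the first meeting of those two lines pairs off the settings for $\beta$ and for $\beta'$ in which they meet. Hence $|P(\beta)-P(\beta')|\le\gamma$.

Any two allowed bijections are joined by at most $6\mu$ such exchanges, through allowed bijections. Indeed, one can first permute $S_v\setminus\Xin$ to correct the preimages of $\Xout$, and then permute $S'_v\setminus\Xout$. If there are $\mathcal N$ allowed bijections, the mean of \eqref{eq:accept} is therefore $\mathcal N\min P\ge1-6\mu(5\mu)!\,\gamma$. By Eq.~\eqref{eq:meet}, $\E\gamma\to0$.
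\end{proof}

\section{Exact relation between charge and phase}
\begin{lemma}\label{lem:uncertainty}
Let $\Phi$ be a linear function of the $n_e$. Let $w(\theta)=\sum_q\hat w(q)e^{2\pi i\langle q,\theta\rangle}$ depend on finitely many edges, with $|w|\le1$. Suppose every $q$ with $\hat w(q)\ne0$ is a flow with $\Phi(q)=1$. Then
\begin{equation}
\Var(\Phi|\omega)\ge\big|\E[w(\theta)|\omega]\big|^2 .
\end{equation}
The same holds if $\Phi(q)=-1$ for all such $q$.
\end{lemma}
\begin{proof}
Let $\iota$ run over the free edges and the active vertices. For a flow $q$, let $q_v$ be its outflow from $v$. Let $\mathcal L$ be the set of flows that vanish on frozen edges. Adding $q\in\mathcal L$ to $n$ preserves the constraints in Eq.~\eqref{eq:posterior}. Introduce variables $\xi_\iota\in[0,1]$ and the wavefunction
\begin{equation}
\psi(n,\xi)=\Big[p(n|\omega)\prod_\iota(\mu+1)\binom\mu{n_\iota}\xi_\iota^{n_\iota}(1-\xi_\iota)^{\mu-n_\iota}\Big]^{1/2},
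\end{equation}
extended by zero outside the support of $p(n|\omega)$. We use the beta integral $(\mu+1)\int_0^1\xi^n(1-\xi)^{\mu-n}d\xi=\binom\mu n^{-1}$. Together with Eqs.~\eqref{eq:chi} and \eqref{eq:posterior}, it gives
\begin{equation}\label{eq:overlap}
\int d\xi\,\psi(n+q,\xi)\,\psi(n-q,\xi)=p(n|\omega)\prod_\iota\chi_{n_\iota}(q_\iota)
=p(n|\omega)\,\E\big[e^{2\pi i\langle q,\theta\rangle}\big|n,\omega\big]
\end{equation}
for $q\in\mathcal L$. Note that if $n+q$ and $n-q$ are both in the support, then so is $n$. Setting $q=0$ shows that $\psi$ is a unit vector in which $n$ has the posterior law.

Define $(\mathsf V\psi)(n,\xi)=\sum_{q\in\mathcal L}\hat w(q)\psi(n-2q,\xi)$. This is a convolution. Its Fourier multiplier is $w$ averaged over the frozen phases and evaluated at twice the argument, so $\|\mathsf V\|\le1$. Modes $q\notin\mathcal L$ have zero expectation, because the frozen phases are uniform. Hence Eq.~\eqref{eq:overlap} gives $\langle\psi,\mathsf V\psi\rangle=\E[w|\omega]$. Finally, $[\Phi,\mathsf V]=\pm2\mathsf V$. With $\bar\Phi=\E[\Phi|\omega]$,
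\begin{equation}
2|\langle\psi,\mathsf V\psi\rangle|=|\langle\psi,[\Phi-\bar\Phi,\mathsf V]\psi\rangle|
\le2\|(\Phi-\bar\Phi)\psi\|=2\sqrt{\Var(\Phi|\omega)}.\qedhere
\end{equation}
\end{proof}

From now on we work with a single region, and set $\theta_e=0$ on edges with an inner endpoint outside it. This does not affect a function of the form \eqref{eq:w}. All probabilities below include the average over $\omega$.

\begin{lemma}\label{lem:phases}
For every sufficiently large $R_0$, one can choose $\mu$ and then $\tau$ so that the following hold for $p\le\tau^{-2}$.
\begin{enumerate}
\item[(P1)] $\E\theta_e^2\le R_0^{-A}/256$, and almost surely no $b(z)$ lies in $\mathbb Z+\frac12$.
\item[(P2)] Negating $\theta$ on the two edges leaving any one vertex preserves the law of $\theta$.
\item[(P3)] Let $r\ge R_0$ and $\Delta\ge r^{16}$. Take $N\le\Delta$ balls of radius $r$ whose centres are at mutual distance at least $\Delta$. Suppose that $N\le M+1$, or that all the centres have the same height. Let $P$ be the joint law of the restrictions of $\theta$ to the balls, and $P^\otimes$ the product of its $N$ marginals. Then every event $\mathcal E$ satisfies
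\begin{equation}
P(\mathcal E)\le\Delta\,P^\otimes(\mathcal E)+\Delta^{-\sqrt{\ln\Delta}} .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Given the environment, each free $n_e$ and each active $n_v$ is binomial with parameters $\mu$ and $\frac12$. We have $1-\chi_n(1)\le\frac1{n+1}+\frac1{\mu-n+1}$, whose binomial mean is at most $4/\mu$. Hence
\begin{equation}
8\,\E\theta_e^2\le\E[1-\cos2\pi\theta_e]\le\Pr(e\text{ frozen})+8/\mu .
\end{equation}
With Lemma~\ref{lem:active}, this gives the bound in (P1). The rest of (P1) and (P2) hold because the $\phi$ are conditionally independent and symmetric, and each $\phi_e$ has a density.

For (P3), discard any balls on which $\theta$ vanishes identically. If at most one ball remains, there is nothing to prove. Otherwise $\Delta\le L/(40\sa)$. The rectangles below then do not wrap around the ring, and $\Delta\tau\le L^2$.

Call a vertex \emph{near} ball $a$ if it is within $r+2$ of the centre. Let $\Lambda_a$ be the set of lines passing through $S_v$ for active $v$ near ball $a$. Given the environment, the phases in this ball depend only on the spins of $\Lambda_a$ and on randomness private to the ball. Let $Q_a$ be their conditional law, and put
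\begin{equation}
K=\sum_a|\Lambda_a|-\Big|\bigcup_a\Lambda_a\Big|\le\sum_{a<a'}|\Lambda_a\cap\Lambda_{a'}| .
\end{equation}
The spins on the $\Lambda_a$ are distributed as independent families of fair spins, conditioned on $K$ equalities. The conditional joint law of the phases is therefore at most $2^K\bigotimes_aQ_a$.

Let $G_a$ be the event that every line through a window near ball $a$ stays within $\Delta/5$ columns of the centre, during all layers within $\Delta/5$ of it. Failure requires a displacement of $\Delta\sa/10$ in at most $\Delta\tau$ steps. So, for large $\tau$,
\begin{equation}
\Pr(G_a^{\rm c})\le4m(2r+5)^2\,\tau^{-\Delta/10^4}\le e^{-\Delta}.
\end{equation}
Because of the confinement condition, the construction at a vertex uses only the environment within nine columns of it, in its own epoch and the previous one. On $G_a$, which of the sites used by ball $a$ lie on a common line is also decided locally. Thus $1_{G_a}Q_a$ depends only on the environment within $\Delta/4$ of the centre. These rectangles are disjoint, so $\E\bigotimes_a1_{G_a}Q_a\le P^\otimes$. With $G=\bigcap_aG_a$, we obtain
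\begin{equation}\label{eq:decouple}
P(\mathcal E)\le\Delta P^\otimes(\mathcal E)+Ne^{-\Delta}+\Pr(G,\ K>\log_2\Delta).
\end{equation}

On $G$, balls whose heights differ by at most $\Delta/10$ share no line. This settles the case of equal heights. Otherwise, suppose ball $a'$ lies more than $\Delta/10$ above ball $a$. Condition on the environment up to the last epoch near ball $a$. This fixes $\Lambda_a$, which has $O(\mu r^2)$ lines. Each later visits a window near ball $a'$ with probability $O(r^2\zeta/\sqrt\Delta)$. By Lemma~\ref{lem:hit},
\begin{equation}
\Pr(|\Lambda_a\cap\Lambda_{a'}|\ge k)\le\big[O(\mu\zeta r^4/\sqrt\Delta)\big]^k\le\Delta^{-k/4},
\end{equation}
once $\mu\zeta$ is small. The last term of Eq.~\eqref{eq:decouple} is then at most $N^2\Delta^{-\log_2\Delta/(4N^2)}$. As $N\le M+1$, this proves (P3) for large $R_0$.
\end{proof}

\section{Multiscale analysis of the vortex decoder}
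\begin{lemma}\label{lem:decoder}
Let $R_0$ be a sufficiently large absolute constant, and let $\theta$ satisfy (P1)--(P3). For every ramp $f$ of scale $W\ge R_0$, there is a function $w$ of unit modulus satisfying Eq.~\eqref{eq:w}.
\end{lemma}
\begin{proof}
Put $R_{l+1}=R_l^{1000}$ and $D_0=\theta$. We construct face functions $b_l$, integer face functions $k_l$, and, for $l\ge1$, integer edge functions $D_l$, such that
\begin{equation}\label{eq:split}
b_l=\nabla^*(D_0+\dots+D_l)+k_l .
\end{equation}
The decoder knows only $b_l$. The fields $D_l$ describe bound vortices and $k_l$ describes unpaired ones; they are used only in the analysis. The induction hypotheses are as follows.
\begin{enumerate}
\item[(I1)] $b_l(z)$ is a function of $b\bmod1$ within distance $R_l$ of $z$.
\item[(I2)] Each value of $b_l$, $k_l$ and $D_l$ is an odd function of $\theta$ within distance $R_l$, and has modulus at most $R_l^4$.
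\item[(I3)] $\Pr(k_l(z)\ne0)\le R_l^{-A}$ and $\Pr(D_l(e)^2>R_l^{-20})\le R_l^{-40}$.
\end{enumerate}
To start, let $b_0$ be the representative of $b\bmod1$ in $(-\frac12,\frac12)$, and $k_0=b_0-b$. If $k_0(z)\neq0$, one of the four edges around $z$ has $|\theta_e|\ge\frac18$. Hence (P1) and Markov's inequality give (I3).

Assume the hypotheses up to level $l$. Write
\begin{equation}
R=R_l,\qquad\rho=R^{100},\qquad R'=R_{l+1}=\rho^{10}.
\end{equation}
We call a probability \emph{negligible} if, for any prescribed constant $B$, it is at most $\rho^{-B}$ once $R_0$ is large, uniformly in $l$. Implicit constants may depend on $M$, but not on $l$ or $R_0$.

\medskip\noindent\emph{Step 1: logarithmic tests have little noise.}
For a set $S$ of at most $49M$ faces and $\lambda\in\{\rho,\rho^4\}$, define the test function
\begin{equation}
g_{S,\lambda}(z)=\Big[\,2-\frac{\ln\operatorname{dist}(z,S)}{\ln\lambda}\,\Big]_0^1 .
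\end{equation}
It equals one within distance $\lambda$ of $S$, vanishes beyond distance $\lambda^2$, and is $\lambda^{-1}$-Lipschitz. By Eq.~\eqref{eq:split}, the test value $\langle b_l,g\rangle$ is $\langle k_l,g\rangle$ plus the \emph{noise} $\sum_{l'\le l}\langle D_{l'},\nabla g\rangle$. We claim that the noise has modulus at least $\frac14$ with negligible probability.

Fix $l'\le l$, and write $D=D_{l'}$, $r=R_{l'}$ and $\delta=r^{-20}$. Consider a ball of radius $u\in[\rho,4\rho^8]$. Divide each row of its edges into residue classes modulo $\Delta=\lceil2\sqrt u\rceil$. Each class has at most $2\sqrt u$ edges, and (P3) applies to the balls of radius $r$ around them. Under the product law, the probability that at least $\delta\sqrt u$ of these edges have $D^2>\delta$ is at most
\begin{equation}
(2e\delta)^{\delta\sqrt u}\le2^{-u^{1/4}},
\end{equation}
by (I3) and a union bound over subsets. By (P3), this event is negligible under the true law as well. There are $O(u^{3/2})$ classes, and $D^2\le r^8$. Hence, outside a negligible event,
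\begin{equation}
\sum_{e\ \text{in the ball}}D(e)^2=O(\delta r^8u^2)=O(r^{-12}u^2).
\end{equation}
Apply this around each point of $S$, for the $O(\ln\lambda)$ dyadic radii between $\lambda$ and $4\lambda^2$. At distance $u$ from $S$ we have $|\nabla g|=O(1/(u\ln\lambda))$. Therefore, outside a negligible event,
\begin{equation}\label{eq:energy}
\sum_eD(e)^2(\nabla g)_e^2=O(r^{-12}/\ln\rho).
\end{equation}

Now divide all edges into $16r^2$ classes, according to both coordinates modulo $4r$. Within a class, the values $D(e)$ depend on sets of edges that leave disjoint sets of vertices. By (P2) and (I2), each value can be negated separately without changing their joint law. Their signs are thus independent and fair, given their moduli. By Hoeffding's inequality, the probability that Eq.~\eqref{eq:energy} holds and that a given class contributes more than $1/(16r^3)$ in modulus to $\langle D,\nabla g\rangle$ is at most $2\exp[-\Omega(r^6\ln\rho)]$. This is negligible. So $|\langle D_{l'},\nabla g\rangle|\le1/R_{l'}$ for all $l'\le l$, outside a negligible event. Since $\sum_{l'}1/R_{l'}<\frac14$, the claim follows.

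\medskip\noindent\emph{Step 2: the next level.}
Order the faces lexicographically. Fix a square grid of faces whose spacing is $\rho^3$ (we take $R_0$ even), such that every face is within $\rho^3$ of the grid. Apply the following rules.
\begin{enumerate}
\item[(a)] \emph{Flag} a grid face if $|\langle b_l,g_{S,\rho}\rangle|\ge\frac12$ for some set $S$ of at most $M$ faces, all within $2\rho^3$ of it.
\item[(b)] Link flagged faces at distance at most $2\rho^8$. For each component $S$ with at most $49M$ elements, round $\langle b_l,g_{S,\rho^4}\rangle$ to the nearest integer, with ties towards zero. Let $\kappa$ take this value at the first face of $S$. Let $\kappa$ vanish at all other faces, and set $b_{l+1}=b_l-\kappa$.
\item[(c)] Link faces of $\supp k_l\cup\supp\kappa$ at distance at most $\rho^9$. Call a component \emph{removable} if its diameter is at most $3M\rho^9$ and $k_l-\kappa$ sums to zero on it. In each removable component, join every face to the first one by a fixed shortest path of faces, weighted by its value of $k_l-\kappa$. With the appropriate orientation, the sum of these paths is an integer field $D_{l+1}$ for which $\nabla^*D_{l+1}$ equals $k_l-\kappa$ on the removable components and zero elsewhere. Set $k_{l+1}=k_l-\kappa-\nabla^*D_{l+1}$.
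\end{enumerate}
Equation~\eqref{eq:split} is preserved. The rules commute with a global change of sign, and they look no further than $10M\rho^9\le R'/2$. Rules (a) and (b) use only $b_l$. Moreover,
\begin{equation}
|\kappa|\le49M(2\rho^8+1)^2R^4+1\le\rho^{17},\qquad
|D_{l+1}|\le(7M\rho^9)^2\cdot2\rho^{17}\le R'^4 .
\end{equation}
This proves (I1) and (I2) at level $l+1$.

\medskip\noindent\emph{Step 3: a bounded number of clusters is removed.}
Put $\Delta=R^{16}$. We claim that $k_{l+1}(z)=0$ if the following two conditions hold within distance $R'$ of $z$:
\begin{enumerate}
\item[(i)] every test has noise of modulus less than $\frac14$;
\item[(ii)] $\supp k_l$ does not contain $M+1$ faces at mutual distance at least $\Delta$.
\end{enumerate}
The value $k_{l+1}(z)$ depends only on $k_l$ and on test values supported in this ball. We may therefore set $k_l$ and the noise to zero elsewhere, and assume that (i) and (ii) hold everywhere.

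By (ii), $\supp k_l$ lies within distance $\Delta$ of a set of at most $M$ \emph{centres}. Thus $\|k_l\|_1\le M(2\Delta+1)^2R^4\le\rho$. Link centres at distance at most $2\rho^2$, and call the components \emph{groups}. The charge of a group is the sum of $k_l$ within $\Delta$ of its centres. This part of $\supp k_l$ has diameter at most $3M\rho^2$.

If $S$ is a group, then $\langle k_l,g_{S,\rho}\rangle$ is exactly its charge. So a group of nonzero charge flags a grid face within $2\rho^3$ of all its centres. We attach the group to one such face. Conversely, by (i), each flag is within $3\rho^3$ of a centre. There are thus at most $49M$ flags in total.

Now let $S$ be a component of flags. The function $g_{S,\rho^4}$ equals one on the charged groups attached to $S$, and zero on the other charged groups. By the Lipschitz bound, the neutral groups contribute at most
\begin{equation}
\rho\cdot3M\rho^2\cdot\rho^{-4}<\tfrac14
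\end{equation}
to the test. With (i), it follows that rule (b) returns exactly the total charge attached to $S$.

Hence $k_l-\kappa$ is a sum of neutral pieces. Each piece is either a neutral group, or the groups attached to one component of flags together with their correction. Each has diameter at most $\rho^9$, and so lies in a single component of rule (c). These components have diameter at most $3M\rho^9$, because all their faces are within $3\rho^3$ of the centres. All of them are removable, which proves the claim.

\medskip\noindent\emph{Step 4: closing the induction.}
The number of tests in (i) is bounded by a fixed power of $\rho$. By Step 1, (i) fails with negligible probability. By (P3), (I3) and $R^{-A}=R'^{-100}$, condition (ii) fails with probability at most
\begin{equation}
(9R'^2)^{M+1}\Big(\Delta R'^{-100(M+1)}+\Delta^{-\sqrt{\ln\Delta}}\Big)\le R'^{-97(M+1)}+\text{negligible}.
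\end{equation}
Since $97(M+1)>A$, we have $\Pr(k_{l+1}(z)\ne0)\le R'^{-A}$. Also, $D_{l+1}(e)=0$ if, within distance $R'$ of $e$, condition (i) holds and $k_l$ vanishes. So $\Pr(D_{l+1}(e)\ne0)\le9R'^{-98}+\text{negligible}\le R'^{-40}$. This proves (I3).

\medskip\noindent\emph{Step 5: the estimator.}
Choose $l$ with $R_l\le W<R_l^{1000}$. With $h=\lfloor f\rfloor$, define
\begin{equation}
w=\exp\big[2\pi i\big(\langle\theta,\nabla h\rangle+\langle b_l,f-h\rangle\big)\big].
\end{equation}
The function $f-h$ is supported on $\mathcal S(f)$, so by (I1) this has the form \eqref{eq:w}. Both $\nabla h$ and $D_1,\dots,D_l$ are integer valued. Equation~\eqref{eq:split} therefore gives
\begin{equation}
w=\exp\big[2\pi i\big(\Xi+\langle k_l,f-h\rangle\big)\big],\qquad
\Xi=\sum_{l'\le l}\langle D_{l'},\nabla f\rangle .
\end{equation}
The term containing $k_l$ is nonzero with probability at most $100W^2R_l^{-A}\le100R_0^{2000-A}$. By (I2) and (I3), $\E D_{l'}(e)^2\le2R_{l'}^{-20}$. Also, $\|\nabla f\|_2^2\le400$. The values of $D_{l'}$ are uncorrelated within each of the $16R_{l'}^2$ classes of Step 1, so
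\begin{equation}
(\E\,\Xi^2)^{1/2}\le\sum_{l'\le l}4R_{l'}\big(800R_{l'}^{-20}\big)^{1/2}=O(R_0^{-9}).
\end{equation}
Hence $\E|w-1|\le\frac12$ for large $R_0$.
\end{proof}

\section{Proof of the charge-sharp phase}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s^*$ be the teacher's history and $s$ a sample from the student's posterior. Call two spacetime sites adjacent if they touch a common gate. Each site has at most six neighbours, so it belongs to at most $(6e)^k$ connected sets of size $k$.

Suppose a given set $K$ of size $k$ is a component of the disagreement set $\{s\ne s^*\}$. Replace $s$ by $s^*$ on $K$. This map is injective. At each of the at most $2k$ gates touching $K$, the new history agrees with $s^*$, and so has weight at least $\frac12$. The student's likelihood is multiplied by $e^{2\epsilon H}$, where $H=\sum_Ky\,s^*$ is Gaussian with mean $k\epsilon_*$ and variance $k$. Splitting according to whether $H\ge k\epsilon_*/2$,
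\begin{equation}
\Pr(K\text{ is a component})\le\E\min(1,4^ke^{-2\epsilon H})
\le e^{-k\epsilon_*^2/8}+4^ke^{-k\epsilon\epsilon_*}\le e^{-5k}.
\end{equation}
A given site thus lies in a component of size $k$ with probability at most $e^{-2k}$.

By conservation at each gate, the sum of $s-s^*$ over a time slice of $K$ is independent of the time. It therefore vanishes unless $|K|\ge T$. The two total charges differ with probability at most $L\sum_{k\ge T}e^{-2k}\le Le^{-T}$.

At Bayes optimality, $s$ and $s^*$ are independent posterior samples given $Y$. The mean posterior variance of a charge is then half the mean-squared difference of its two values. Exchanging $s$ and $s^*$ on one component preserves their joint weight, so different components contribute with independent signs. A component of size $k$ contributes at most $2k$ in modulus. This gives
\begin{equation}
\delta C^2\le2L\sum_{k\ge T}k^2e^{-2k}=O(Le^{-T}).
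\end{equation}
For the interval, components with $k\ge T$ give $O(xe^{-T})$ in the same way. A smaller component contributes only if it has final-time sites both inside and outside the interval. It then has a final-time site within $k$ of an endpoint. Such components give $O(\sum_kk^3e^{-2k})=O(1)$.
\end{proof}

\section{Proof of the information bound for Haar unitaries}
\begin{proof}[Proof of Theorem~\ref{thm:haar} and Corollary~\ref{cor:haar}]
List the gates $u_1,u_2,\dots$ in time order. By the chain rule,
\begin{equation}
I(U;Y,\bm s)=\sum_gI(u_g;Y,\bm s\,|\,u_{<g}).
\end{equation}
In term $g$, all later gates are averaged. An averaged gate makes the qubit string uniform within each block, and a measurement multiplies the probability of each string by a likelihood. The subsequent statistics therefore depend only on the diagonal of the qubit density matrix just after gate $g$.

Let $\bm s^{(g)}$ be the outcome of a fictitious projective readout at that moment, and $Y_{<g}$ the earlier record. Given $u_{\le g}$, the law of $(Y,\bm s)$ is obtained from that of $(Y_{<g},\bm s^{(g)})$ by a kernel which does not depend on these gates. By data processing, term $g$ is at most $I(u_g;Y_{<g},\bm s^{(g)}|u_{<g})$.

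The earlier record, the qubit values outside the gate and the block label are jointly independent of $u_g$, given $u_{<g}$. Condition on all of them. The gate then acts on a state $\varrho$, independent of $u_g$, in a block with $n$ qubit strings and dimension $nd^k$. String $a$ has probability $p_a=\operatorname{tr}(\Pi_au_g\varrho u_g^\dagger)$, where $\Pi_a$ has rank $d^k$. For pure $\varrho$, $p_a$ has a beta distribution, with
\begin{equation}
\E p_a=\frac1n,\qquad\Var p_a=\frac{n-1}{n^2(nd^k+1)} .
\end{equation}
For mixed $\varrho$ the variance is no larger, by convexity. Using $\ln u\le u-1$, the conditional information is
\begin{equation}
\E\sum_ap_a\ln(np_a)\le n\sum_a\Var p_a\le\frac{n-1}{nd^k+1}\le d^{-k}.
\end{equation}
Summing over the gates proves the information bound. The mean relative entropy between $p(\bm s|Y,U)$ and $\bar p(\bm s|Y)$ is $I(U;\bm s|Y)\le I(U;Y,\bm s)$. The inequalities of Pinsker and Jensen now give Eq.~\eqref{eq:haar}.

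For the corollary, revealing $U$ cannot increase the mean posterior variance, which gives the upper bounds. For the lower bounds, $N_{\rm g}\le L^2/2$. By Pinsker's inequality, the law of $(U,Y,\bm s)$ is within total variation distance $L/(2d)$ of the law in which $U$ is independent of $(Y,\bm s)$. Under the latter, any estimator has error at least that of the classical Bayes optimal one. The squared error of the quantum posterior mean never exceeds $4L^2$. Its expectations under the two laws thus differ by at most $2L^3/d\le2/L$.
\end{proof}

\end{document}
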